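# Counting rejected offers: a short proof of the Sundararajan–Yan theorems for risk-averse sellers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sundararajan and Yan proved that, with i.i.d. regular bidders, both the VCG auction and a posted-price mechanism called Hedge are approximately optimal for all risk-averse sellers at once. We derive both results from one elementary inequality: a cheap offer earns expected revenue at least proportional to its probability of being *rejected*. The VCG theorem then follows by counting the losers. The proof is self-contained and doubles the constants for VCG and for limited-supply Hedge. A short addendum raises the Hedge guarantee from the original 1/8 to the optimal 1/2.

## 1. Setting and results

### The model

A seller has $k$ identical items and faces $n\ge k\ge1$ unit-demand bidders. Their values $v_1,\dots,v_n$ are i.i.d. with distribution function $F$. We assume that $F$ is continuous and is strictly increasing on its support, an interval in $[0,\infty)$. For $t\ge0$ and $0<x\le 1$, put

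$$S(t)=1-F(t),\qquad P(x)=F^{-1}(1-x),\qquad R(x)=xP(x).$$

Here $P(1)$ is the left end of the support, and we set $R(0)=0$. Thus $tS(t)\le R(S(t))$, with equality when $F(t)>0$.

Throughout, $F$ is **regular**, meaning that $R$ is concave. It has **monotone hazard rate** (MHR) if $S$ is also log-concave.

As in [1], mechanisms are deterministic, truthful and ex post individually rational, and only winners pay. A mechanism with revenue $W$ is a **universal $\rho$-approximation** if

$$\mathbb E\,u(W)\ge\rho\,\mathbb E\,u(W')$$

for the revenue $W'$ of every mechanism and every nondecreasing concave $u:[0,\infty)\to[0,\infty)$ with $u(0)=0$.

We study exactly the two mechanisms of [1].

- **VCG**, for $k<n$, sells to the $k$ highest bidders at the $(k+1)$-st highest value.
- **Hedge** offers one price $p$ to the bidders in turn while supply lasts, where
$$r=\sup_x R(x),\qquad s=S(r),\qquad q=\tfrac1n\,\mathbb E\min\{k,\mathrm{Bin}(n,s)\},\qquad p=P(q).$$

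So $r$ is the monopoly revenue from one bidder, and $q$ is a bidder's probability of winning in VCG with reserve $r$. For $k=n$ the price is simply $p=r$.

### Previous results

The main results of Sundararajan and Yan [1, Theorems 6, 8, 12 and 15] are the ratios in the first numerical column below, together with the optimality of the last two.

| Mechanism | Ratio in [1] | Short proof (§2) | Addendum (§3) |
|---|---|---|---|
| VCG | $(n-k)/(4n)$ | $(n-k)/(2n)$ | also $1-k/n-1/\sqrt{2\pi k}$ |
| Hedge, any $k$ | $1/8$ | $1/4$ | $1/2$ |
| Hedge, $k=n$ | $1/2$ | $1/2$ | |
| Hedge, $k=n$, MHR | $e^{-1/e}$ | $e^{-1/e}$ | |

I know of no simpler proof of these results than the one in [1]. Comparisons and theorem numbers refer to its arXiv text; I have seen only the abstract of the journal version [2]. A separate result of [1], the ratio $1-1/n$ for VCG with a single item, is not treated here.

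Related work addresses different guarantees. Bhalgat, Chakraborty and Khanna [3] obtain $1-1/e-\varepsilon$ with posted prices that depend on $u$. For linear $u$, the VCG ratio $1-k/n$ follows from the Bulow–Klemperer theorem [4, 5]; see [6] for recent refinements.

### What is new

The main contribution is a simpler proof of the following theorem, which contains all the main results of [1].

**Theorem 1.**

**(a)** For $k<n$, VCG is a universal $\frac{n-k}{2n}$-approximation.

**(b)** Hedge is a universal $1/4$-approximation. If $k=n$, it is a universal $1/2$-approximation, and a universal $e^{-1/e}$-approximation when $F$ is MHR.

**(c)** For $n=k=1$, no ratio above $1/2$ is achievable for all regular $F$, and no ratio above $e^{-1/e}$ is achievable for all MHR $F$.

The proof of the VCG theorem in [1] uses:

1. Myerson's optimal auction [7];
2. the multi-unit Bulow–Klemperer theorem;
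3. a lemma on deleting random bidders;
4. a tail bound for order statistics, proved by reduction to affine revenue curves and a beta integral;
5. the inequality $\Pr[\mathrm{Bin}(n,k/n)>k]\ge1/4$, which is stated there without proof. Inequalities of this kind later became the subject of separate papers [8, 9].

Its limited-supply proof for Hedge uses Myerson's auction, a revenue comparison between two reserve prices, and the Kaas–Buhrman theorem on binomial medians.

We use none of these. They are replaced by one lemma, a count of the losers in VCG, and Markov's inequality for Hedge. The case $k=n$ and part (c) were already short in [1], and we include condensed versions of those arguments for completeness.

## 2. Proof of Theorem 1

### 2.1 Reduction and the key lemma

Since $R$ is concave and nonnegative, $P(1/2)=2R(1/2)\ge R(x)+R(1-x)\ge R(x)$ for every $x$. Hence $r\le P(1/2)<\infty$, and

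$$s\ge 1/2. \tag{1}$$

Every mechanism offers bidder $i$ a price $t_i$ that depends only on the other values. Indeed, once the other bids are fixed, truthfulness forces all her winning bids to pay the same amount $t_i$. She wins if $v_i>t_i$ and loses if $v_i<t_i$, and ties have probability zero. If no bid wins, put $t_i=\infty$ and $t_iS(t_i)=0$.

Fix a competing mechanism with revenue $W'$. We may assume that its mean is positive. Put

$$B=\mathbb E\,W',\qquad b=B/k,$$

and call a price **cheap** if it is less than $b$.

**Lemma.** We have $B/n\le r$, and every cheap price $t$ satisfies

$$t\,S(t)\ \ge\ \frac Bn\,F(t). \tag{2}$$

*Proof.* Let $t_i$ be the competitor's prices, and let $a=\frac1n\sum_i\mathbb E\,S(t_i)$ be its average probability of sale. It sells at most $k$ items, so $a\le k/n$. By Jensen's inequality,

$$\frac Bn=\frac1n\sum_i\mathbb E[t_iS(t_i)]\le\frac1n\sum_i\mathbb E\,R(S(t_i))\le R(a)\le r .$$

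In particular $a>0$ and $P(a)\ge B/(na)\ge b$. So a cheap price $t$ has $S(t)\ge a$. If $F(t)=0$, then (2) is trivial. Otherwise, concavity on $[a,1]$ and $R(1)\ge0$ give

$$tS(t)=R(S(t))\ge\frac{1-S(t)}{1-a}\,R(a)\ge\frac Bn\,F(t).\qquad\square$$

Every admissible $u$ satisfies $u(w)\ge u(B)\min\{w,B\}/B$. Also $u(B)\ge\mathbb E\,u(W')$, by Jensen's inequality. To prove that a mechanism with revenue $W$ is a universal $\rho$-approximation, it therefore suffices to show

$$\mathbb E\min\{W,B\}\ge\rho B. \tag{3}$$

### 2.2 VCG: part (a)

Let $V_1>\dots>V_n$ be the sorted values, and let $N$ be the number of values that are at least $b$. In VCG, the price $t_i$ is the $k$-th highest of the other values. So the $k$ winners accept the price $V_{k+1}$, and the $n-k$ losers reject the price $V_k$.

The winners' price is cheap exactly when $N\le k$, and the losers' price is cheap exactly when $N<k$. Since $t_i$ is independent of $v_i$, the lemma gives

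$$
\begin{aligned}
\mathbb E\big[W\,\mathbf 1_{N\le k}\big]
&=\sum_i\mathbb E\big[t_iS(t_i)\,\mathbf 1_{t_i<b}\big]\\
&\ge\frac Bn\sum_i\Pr[v_i<t_i<b]
=\frac Bn\,(n-k)\Pr[N<k].
\end{aligned}
$$

The revenue $W=kV_{k+1}$ is at least $B$ exactly when $N>k$. Therefore

$$\frac{\mathbb E\min\{W,B\}}{B}\ \ge\ \Pr[N>k]+\frac{n-k}{n}\Pr[N<k]\ \ge\ \frac{n-k}{n}\Pr[N\ne k]. \tag{4}$$

Finally, $N$ is binomial, so its probabilities $\beta_j=\Pr[N=j]$ satisfy

$$\beta_{k-1}+\beta_{k+1}\ \ge\ 2\sqrt{\beta_{k-1}\beta_{k+1}}\ =\ 2\beta_k\sqrt{\frac{k}{k+1}\cdot\frac{n-k}{n-k+1}}\ \ge\ \beta_k .$$

Thus $\Pr[N\ne k]\ge1/2$, and (4) proves (a). $\square$

### 2.3 Hedge: part (b)

For $0\le X\le n$ we have $kX/n\le\min\{k,X\}$. Together with (1) and the definition of $q$, this gives

$$\frac{k}{2n}\le q\le\min\Big\{s,\frac kn\Big\},\qquad\text{and hence}\qquad p\ge r\ge\frac Bn .$$

Let $Z\le k$ be the number of items sold, and put $c=\min\{p,b\}$. Since $W=pZ$ and $B=bk$,

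$$\mathbb E\min\{W,B\}\ge c\,\mathbb EZ. \tag{5}$$

**Any supply.** We claim that $cq\ge B/(2n)$. If $c=b$, this follows from $q\ge k/(2n)$. Otherwise $c=p$ is cheap, and the lemma gives $pq\ge(B/n)(1-q)$. Adding $pq\ge(B/n)q$ proves the claim.

By Markov's inequality, the $i$-th bidder finds the items sold out with probability at most $(i-1)q/k\le(i-1)/n$. Hence

$$\mathbb EZ\ge q\sum_{i=1}^n\Big(1-\frac{i-1}{n}\Big)\ge\frac{nq}{2}.$$

So $c\,\mathbb EZ\ge B/4$, as required.

**Unlimited supply.** If $k=n$, then $c=B/n$ and $\mathbb EZ=ns$. So (5) gives the ratio $s$, which is at least $1/2$. If $S$ is log-concave, then for $0<x\le1$,

$$S(R(x))=S(xP(x))\ge S(P(x))^x\,S(0)^{1-x}=x^x\ge e^{-1/e}.$$

Letting $R(x)\to r$ gives $s\ge e^{-1/e}$. $\square$

### 2.4 Optimality: part (c)

With one bidder, a mechanism is a price $t$. Suppose that it is a universal $\rho$-approximation.

- Taking $u(w)=w$ gives $\rho\le tS(t)/r$.
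- Taking $u(w)=\min\{w,\varepsilon\}$, comparing with the price $\varepsilon$, and letting $\varepsilon\to0$ gives $\rho\le S(t)$.

In the two examples below, $tS(t)$ increases on $[0,r]$. So $\rho\le s$, by the first bound if $t\le r$ and by the second if $t\ge r$.

The MHR distribution $S(t)=e^{-t}$ has $r=1/e$ and $s=e^{-1/e}$.

For $\alpha>1$, the distribution $S(t)=(1+t)^{-\alpha}$ has the strictly concave revenue curve $R(x)=x^{1-1/\alpha}-x$. As $\alpha\downarrow1$, we have $r=(\alpha-1)^{\alpha-1}/\alpha^\alpha\to1$, and so $s\to1/2$. $\square$

This completes the proof of Theorem 1, and so of the main results of [1].

## 3. Addendum: sharper constants

Nothing above depends on this section. Sundararajan and Yan leave open whether their limited-supply analysis is tight. In fact their mechanism, unchanged, has the same worst-case guarantee as with unlimited supply.

**Theorem 2.** Hedge is a universal $1/2$-approximation for all $1\le k\le n$.

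By Theorem 1(c), no larger constant holds for all $n$ and $k$.

*Proof.* We replace Markov's inequality by a sharper estimate. For $0<x\le1$, put

$$h(x)=\tfrac1n\,\mathbb E\min\{k,\mathrm{Bin}(n,x)\},\qquad g_j=\Pr[\mathrm{Bin}(j,x)<k].$$

Then $q=h(s)$ and $\mathbb EZ=nh(q)$.

Counting sales bidder by bidder gives $h(x)/x=\frac1n\sum_{j=0}^{n-1}g_j$. Differentiating in each trial's success probability gives $h'(x)=g_{n-1}$, because a success raises the capped count exactly when fewer than $k$ other trials succeed.

Splitting $n-1$ trials into two independent blocks shows that $g_{n-1}\le g_jg_{n-1-j}$. Hence $g_j+g_{n-1-j}\ge2\sqrt{g_{n-1}}$. Averaging over $j$ gives $(h(x)/x)^2\ge h'(x)$, which says that

$$d(x)=\frac1{h(x)}-\frac1x$$

is nondecreasing. Using $q\le s\le1$, $s\ge1/2$ and $d(1)=n/k-1$, we obtain

$$\frac1{h(q)}\ \le\ \frac1q+d(s)\ =\ \frac2q-\frac1s\ =\ \frac1s+2d(s)\ \le\ \frac{2n}{k}. \tag{6}$$

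By (5), it suffices to prove $1/h(q)\le2nc/B$. If $c=b$, this is (6).

Otherwise $c=p$ is cheap, so $a\le q\le s$, with $a$ as in the proof of the lemma. Consider the line

$$L(x)=\frac Bn\Big(1-\frac{x}{2s}\Big).$$

We have $R(a)\ge B/n\ge L(a)$ and $R(s)=rs\ge B/(2n)=L(s)$. By concavity, $pq=R(q)\ge L(q)$. This rearranges to $2np/B\ge2/q-1/s$, and (6) finishes the proof. $\square$

Inequality (4) also determines the ratio of VCG when $k$ is large.

**Theorem 3.** For $k<n$, the worst-case universal ratio of VCG over regular distributions lies between $1-\frac kn-\frac1{\sqrt{2\pi k}}$ and $1-\frac kn$.

*Proof.* The probability $\Pr[\mathrm{Bin}(n,x)=k]$ is largest at $x=k/n$. Stirling's formula states that $m!=\sqrt{2\pi m}\,(m/e)^me^{\varepsilon_m}$, where $\varepsilon_m$ is positive and decreasing. It follows that

$$\Pr[N=k]\le\sqrt{\frac{n}{2\pi k(n-k)}}.$$

Substituting this in (4) gives the lower bound.

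For the upper bound, take the folklore example $S(t)=1/(1+t)$ (compare [6]). It is regular and satisfies $tS(t)=F(t)$. The expected revenue of VCG therefore equals the number of rejected offers, $n-k$. A posted price $t$ earns at least $t(1-F(t)^n)$, which tends to $n$ as $t\to\infty$. Now take $u(w)=w$. $\square$

## 4. Credit for the ingredients

The Jensen step in the lemma is the standard ex ante bound on revenue [10, 11]. Bounding the sell-out probability by Markov's inequality is also standard for posted prices [10].

The chord inequality behind (2) is used with the monopoly quantile in [1, Lemma 4]. It is the inscribed-triangle property of Hartline and Roughgarden, which Feng and Jin study under the name quasi-regularity [12]. The truncation leading to (3) and the bounds on $q$ come from the Hedge analysis in [1].

To my knowledge, the new steps are the use of (2) against an arbitrary competitor to treat both mechanisms, the count of rejected offers that gives (4), and the proof of Theorem 2.
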